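\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}

\title[Heat Kernel Weights and Sharp Estimates]{Heat Kernel Weights and Sharp Estimates for Schr\"odinger Operators with Arbitrary Non-negative Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

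\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ on $\R^n$, where $V$ is any non-negative locally integrable function. We define a Muckenhoupt--Wheeden characteristic through the level sets of the heat kernel of $L$. In terms of it, $L^{-\alpha/2}$ obeys the bound of Lacey, Moen, P\'erez and Torres for all $0<\alpha<n$, with a constant independent of $V$. The exponent is sharp for every $V$, and the condition on the weight is necessary once a logarithmic factor is removed. This strengthens the theorem of Li, Rahm and Wick, which treats reverse H\"older potentials and weights of polynomial growth. We prove the analogous result for the fractional heat maximal function. Finally, we show that no other choice of the factor gives an exact characterization for $L^{-\alpha/2}$, even when $V=1$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

The weighted theory of the Riesz potential $I_\alpha=(-\Delta)^{-\alpha/2}$ answers two questions: which weights are allowed, and how the norm depends on them. Throughout, $n\ge1$ and
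\[
0\le\alpha<n,\qquad 1<p\le q<\infty,\qquad \frac1p-\frac1q=\frac\alpha n .
\]
A weight is a measurable function with $0<w<\infty$ almost everywhere, $\|T\|_w$ is the norm of $T:L^p(w^p)\to L^q(w^q)$, and $\avg f_E$ is the average of $f$ over $E$. Muckenhoupt and Wheeden \cite{MW} proved that, for $\alpha>0$, the norm $\|I_\alpha\|_w$ is finite exactly when
\[
[w]_{A_{p,q}}:=\sup_{Q\text{ a cube}}\avg{w^q}_Q\avg{w^{-p'}}_Q^{q/p'}<\infty .
\]
The second question was settled by Lacey, Moen, P\'erez and Torres. They also treated the fractional maximal function $M_\alpha$, the case $\alpha=0$ being due to Buckley.

\begin{TheoremA}[\cite{LMPT,Bu}]
We have
\[
\|I_\alpha\|_w\lesssim[w]_{A_{p,q}}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}\quad(\alpha>0),\qquad
\|M_\alpha\|_w\lesssim[w]_{A_{p,q}}^{(1-\frac\alpha n)\frac{p'}q}.
\]
Each inequality can be reversed along a family of power weights whose characteristics tend to infinity.
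\end{TheoremA}

Now let $L=-\Delta+V$ with $0\le V\in L^1_{\rm loc}(\R^n)$, and put
\[
L^{-\alpha/2}f=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2}e^{-tL}f\,\frac{dt}t,\qquad
\cM^L_\alpha f=\sup_{t>0}t^{\alpha/2}e^{-tL}|f| .
\]
The potential makes the kernels smaller, so more weights should be allowed. Most of the literature assumes that $n\ge3$ and that $V\not\equiv0$ belongs to the reverse H\"older class $RH_{n/2}$. One then has Shen's critical radius \cite{Sh1},
\[
\rho(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\le1\Big\}.
\]
The classes of Bongioanni, Harboure and Salinas \cite{BHS} and of Tang \cite{T} are given by
\[
[w]_{A^{\alpha,\theta}_{p,q}}:=\sup_Q\Big(1+\frac{\ell(Q)}{\rho(c_Q)}\Big)^{-\theta(1+q/p')}\avg{w^q}_Q\avg{w^{-p'}}_Q^{q/p'},
\]
where $c_Q$ and $\ell(Q)$ are the center and side length of $Q$. Li, Rahm and Wick obtained the following estimate, along with estimates for the related maximal functions.

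\begin{TheoremB}[\cite{LRW}]
Let $n\ge3$, $V\in RH_{n/2}$ and $\alpha>0$. For every $\theta>0$,
\[
\|L^{-\alpha/2}\|_w\lesssim[w]_{A^{\alpha,\theta}_{p,q}}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}.
\]
\end{TheoremB}

This condition on $w$ is far from necessary. Let $d$ be the Agmon distance, whose length element is $|dx|/\rho(x)$, and let $B_d(x,r)$ denote its balls. For $0<\alpha\le2$, Bailey \cite{Ba} proved that $\|L^{-\alpha/2}\|_w<\infty$ if
\[
[w]_{S_c}:=\sup_{B=B_d(x,r)}e^{-cqr}\avg{w^q}_B\avg{w^{-p'}}_B^{q/p'}<\infty
\]
for a sufficiently small $c>0$. Exponential weights are studied further in \cite{DLT}. Norm estimates for $L^{-\alpha/2}$ on a subclass of $RH_{n/2}$ are in \cite{CCDW}, and power weights for inverse-square potentials are treated in \cite{LYZ}.

Closest to our point of view is the work of Wang, Yan and Yang \cite{WYY} on the Riesz transform and $\cM_0^L$. For reverse H\"older potentials they combine a local $A_p$ condition with a comparison of averages over two critical balls, governed by a power of the normalized heat kernel. For $\cM^L_0$, a power below $1$ is sufficient and every power above $1$ is necessary. They also give exact characterizations for special potentials, and tests for general ones. Their main theorems are qualitative and do not concern the off-diagonal bounds considered here.

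We have three aims:
\begin{enumerate}
\item to remove the reverse H\"older hypothesis from Theorem B;
\item to enlarge its class of weights until it is necessary up to a logarithm, keeping the exponent;
\item to decide whether the remaining gap can be closed by a condition of the same kind.
\end{enumerate}

Let $p_t(x,y)$ be the kernel of $e^{-tL}$, and set
\[
k_t=(4\pi t)^{n/2}p_t,\qquad K_t=\frac1t\int_t^{2t}k_s\,ds .
\]
Both take values in $[0,1]$. For $t>0$ and $0<\lambda\le1$ define
\[
\cA_w(t,\lambda):=\sup_{E,F}\Big(\frac1{t^{n/2}}\int_Ew^q\Big)\Big(\frac1{t^{n/2}}\int_Fw^{-p'}\Big)^{q/p'}.
\]
The supremum is over sets of positive measure such that $K_t\ge\lambda$ on $E\times F$, and is $0$ if there are none. For $N\ge0$ let $\Phi_N(\lambda)=\lambda\log^N(e/\lambda)$ and $\Phi_N(0)=0$. Our characteristic is
\begin{equation}\label{char}
[w]_{L,N}:=\sup_{t>0,\ 0<\lambda\le1}\Phi_N(\lambda)^q\,\cA_w(t,\lambda).
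\end{equation}
When $V=0$ it is comparable to $[w]_{A_{p,q}}$ for every $N$. The main result is the following.

\begin{theorem}\label{T:main}
Let $0<\alpha<n$. There are constants $N$ and $C$, depending only on $n,p,q$, such that for every $0\le V\in L^1_{\rm loc}(\R^n)$ and every weight $w$,
\[
C^{-1}[w]_{L,0}^{1/q}\le\|L^{-\alpha/2}\|_w\le C\,[w]_{L,N}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}.
\]
\end{theorem}

The second result concerns maximal functions, including the heat maximal function $\cM_0^L$.

\begin{theorem}\label{T:max}
Let $0\le\alpha<n$. There are constants $N$ and $C$, depending only on $n,p,q$, such that for every $0\le V\in L^1_{\rm loc}(\R^n)$ and every weight $w$,
\[
C^{-1}[w]_{L,0}^{1/q}\le\|\cM^L_\alpha\|_w\le C\,[w]_{L,N}^{(1-\frac\alpha n)\frac{p'}q}.
\]
\end{theorem}

A classical $A_{p,q}$ weight stays in its class when raised to a power slightly above $1$. For every potential, the weights with the corresponding stability can now be characterized.

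\begin{corollary}\label{C:power}
Let $T$ be $L^{-\alpha/2}$ (with $\alpha>0$) or $\cM_\alpha^L$. If $[w]_{L,0}<\infty$, then $\|T\|_{w^s}<\infty$ for $0<s<1$. Consequently, $\|T\|_{w^s}<\infty$ for some $s>1$ if and only if $[w^s]_{L,0}<\infty$ for some $s>1$.
\end{corollary}

Theorem \ref{T:main} contains Theorem B. It also gives a sharp form of Bailey's theorem, valid for all $\alpha$.

\begin{corollary}\label{C:RH}
Let $n\ge3$ and $0\not\equiv V\in RH_{n/2}$. There is $c=c(n,V)>0$ such that, for all $N$ and $\theta$,
\[
[w]_{L,N}\lesssim[w]_{A^{\alpha,\theta}_{p,q}}\qquad\text{and}\qquad[w]_{L,N}\lesssim[w]_{S_c},
\]
with constants independent of $w$. In particular, for all $0<\alpha<n$,
\[
\|L^{-\alpha/2}\|_w\lesssim[w]_{S_c}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}.
\]
\end{corollary}

\begin{example}\label{Ex}
Let $V=1$, let $\varphi$ be $1$-Lipschitz and let $0<s<1$. Then $[e^{s\varphi}]_{L,N}<\infty$ for every $N$. The weight $e^{sx_1}$ lies in none of the classes $A^{\alpha,\theta}_{p,q}$.
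\end{example}

One would like a single characteristic on both sides of Theorem \ref{T:main}. The last result shows that no choice of the factor in \eqref{char} achieves this.

\begin{theorem}\label{T:sharp}
\textup{(i)} For every $V$, the exponents in the upper bounds of Theorems \ref{T:main} and \ref{T:max} are best possible.

\textup{(ii)} Let $V=1$ and $0<\alpha<n$. There are weights $w_1,w_2$ with $\cA_{w_1}(t,\lambda)\simeq\cA_{w_2}(t,\lambda)$ uniformly in $t$ and $\lambda$, such that
\[
\|L^{-\alpha/2}\|_{w_1}<\infty\qquad\text{and}\qquad\|L^{-\alpha/2}\|_{w_2}=\infty .
\]
Hence no condition of the form $\sup_{t,\lambda}\Psi(t,\lambda)\cA_w(t,\lambda)<\infty$ is equivalent to the boundedness of $L^{-\alpha/2}$.
\end{theorem}

Section \ref{s:pre} collects the facts that we quote. Section \ref{s:heat} supplies a substitute for the Harnack inequality, which has no uniform version for general $V$. We show that the heat kernel is, up to logarithmic factors, a maximum of products $a(x)b(y)$. On cubes where little mass is absorbed, one product serves for many scales at once.

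In Section \ref{s:fio} we prove Theorems \ref{T:main} and \ref{T:max}. As in \cite{LRW}, we split the operator according to the amount of decay, which we measure by the heat kernel itself. A stopping time argument then reduces each piece to dyadic operators. Section \ref{s:wts} contains the remaining proofs, and Section \ref{s:con} some closing remarks.

\section{Preliminaries}\label{s:pre}

All operators below are positive, so we consider only $f\ge0$. We write
\[
\gamma:=1-\frac\alpha n=\frac1q+\frac1{p'} .
\]

\subsection{The heat kernel of $L$}
Let $g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and define $L$ as a form sum. By the Feynman--Kac formula \cite{Si}, we may take $p_t(x,y)$ to be $g_t(x-y)$ times the expectation of $\exp(-\int_0^tV(X_s)ds)$ over the Brownian bridge from $x$ to $y$. This kernel is jointly measurable, and at all points
\begin{equation}\label{semi}
0\le p_t(x,y)=p_t(y,x)\le g_t(x-y),\qquad p_{t+s}(x,y)=\int p_t(x,z)p_s(z,y)\,dz .
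\end{equation}
Let $P_t$ be the operator with this kernel, and let $P_0$ be the identity. The survival probability $h_t:=P_t1$ takes values in $[0,1]$ and is non-increasing in $t$. From \eqref{semi},
\begin{gather}
k_t(x,y)\le e^{-|x-y|^2/4t},\qquad k_{3t}(x,y)\le3^{n/2}h_t(x)h_t(y),\label{up}\\
P_s\one_E(x)\le2^{n/2}e^{-\operatorname{dist}(x,E)^2/8t}\qquad(0\le s\le t).\label{tail}
\end{gather}
For balls $B\subset B'$, the Feynman--Kac formula and the inequality $1-e^{-a}\le\min\{a,1\}$ give
\begin{equation}\label{FK}
\int_B(1-h_t)\le t\int_{B'}V+|B|\sup_{x\in B}\mathbb P_x(X\text{ leaves }B'\text{ by time }t).
\end{equation}

\subsection{Sums with bounded overlap}
Suppose that $\|S_\nu\|_w\le B$ and $S_\nu f=\one_{X_\nu}S_\nu(\one_{Y_\nu}f)$, where $\sum\one_{X_\nu}\le m$ and $\sum\one_{Y_\nu}\le m$. Then
\begin{equation}\label{overlap}
\Big\|\sum_\nu S_\nu\Big\|_w\le m^2B .
\end{equation}
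Indeed, since $p\le q$,
\[
\Big\|w\sum_\nu S_\nu f\Big\|_q^q\le m^{q-1}B^q\sum_\nu\|wf\one_{Y_\nu}\|_p^q\le m^{q-1+q/p}B^q\|wf\|_p^q.
\]

\subsection{Positive dyadic operators}
We use the global testing theorem of Lacey, Sawyer and Uriarte-Tuero. It is a dyadic form of results of Sawyer and of Gabidzashvili and Kokilashvili.

\begin{TheoremC}[{\cite[Theorem 1.11]{LSU}}]
Let $1<p<q<\infty$, let $u,\sigma\ge0$ be locally integrable, and let $c_Q\ge0$ be indexed by a dyadic grid. The norm of $\phi\mapsto\sum_Qc_Q\one_Q\int_Q\phi\sigma$ from $L^p(\sigma)$ to $L^q(u)$ is comparable to
\[
\sup_R\sigma(R)^{1/p'}\Big\|\sum_{Q\supseteq R}c_Q\one_Q\Big\|_{L^q(u)}+\sup_Ru(R)^{1/q}\Big\|\sum_{Q\supseteq R}c_Q\one_Q\Big\|_{L^{p'}(\sigma)},
\]
where $R$ runs over the grid. The constants depend only on $n,p,q$.
\end{TheoremC}

\section{Factorization of the Heat Kernel Associated to $L$}\label{s:heat}

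No weights appear in this section, and all constants depend only on $n$. We fix a parameter $M\ge M_0$, where $M_0=M_0(n)$ is large, and write $X\lessapprox Y$ if $X\le CM^{C'}Y$. A pair of measurable functions $a,b:\R^n\to\{0\}\cup[e^{-M},1]$ is \emph{admissible at time $t$} if
\[
a(x)b(y)\lessapprox K_t(x,y)\qquad\text{for all }x,y.
\]

\subsection{Splitting the semigroup}
Put
\[
\eta=\tfrac14\,2^{-n/2}e^{-n/4},\qquad c_0=\tfrac12(8\pi)^{-n/2}e^{-n/4},\qquad\Omega_\tau=\{h_{2\tau}\ge1-\eta\}.
\]

\begin{lemma}\label{L:doeblin}
If $z,z'\in\Omega_\tau$ lie in a common cube of side $\sqrt\tau$, then $p_s(z,z')\ge c_0\tau^{-n/2}$ for $\tau\le s\le2\tau$.
\end{lemma}

\begin{proof}
The function $g_{s/2}(z-\cdot)-p_{s/2}(z,\cdot)$ is non-negative and has integral $1-h_{s/2}(z)\le\eta$. The same holds for $z'$. By \eqref{semi},
\[
g_s(z-z')-p_s(z,z')\le2\eta\|g_{s/2}\|_\infty=\tfrac12(4\pi s)^{-n/2}e^{-n/4}.
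\]
It remains to note that $g_s(z-z')\ge(4\pi s)^{-n/2}e^{-n/4}$.
\end{proof}

Partition $\R^n$ into cubes $S$ of side $\sqrt\tau$. Let $\cZ_\tau$ consist of the sets $Z=S\cap\Omega_\tau$ with $|Z|\ge|S|/2$. The next lemma adapts the splitting method for Markov chains with a Doeblin minorization; see \cite{Nu}.

\begin{lemma}\label{L:split}
There is an integer $J\simeq M$ such that, for all $t>0$ and with $\tau=t/J$,
\begin{align}
k_t(x,y)&\le\tfrac12e^{-M}+(4\pi J)^{n/2}\sum_{i=0}^{J-1}\sum_{Z\in\cZ_\tau}P_{i\tau}\one_Z(x)\,P_{(J-1-i)\tau}\one_Z(y),\label{splitk}\\
h_t(x)&\le\tfrac12e^{-M}+\sum_{i=0}^{J-1}\sum_{Z\in\cZ_\tau}P_{i\tau}\one_Z(x).\label{splith}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ have kernel $c_0\tau^{-n/2}\sum_Z\one_Z(x)\one_Z(y)$, and set $U=P_\tau-W$. By Lemma \ref{L:doeblin}, the kernel of $U$ lies between $0$ and $p_\tau$. In particular, $U^j1$ is non-increasing in $j$. We claim that $U^31\le1-c_0\eta/2$. Let $z$ belong to the cube $S$ of the partition.

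If $z\notin\Omega_\tau$, then $U^21(z)\le h_{2\tau}(z)<1-\eta$. If $z\in\Omega_\tau$ and $S\cap\Omega_\tau\in\cZ_\tau$, then $U1(z)\le1-c_0/2$. In the remaining case $|S\setminus\Omega_\tau|>|S|/2$, so
\[
U^31(z)\le g_\tau*h_{2\tau}(z)\le1-\eta\int_{S\setminus\Omega_\tau}g_\tau(z-v)\,dv\le1-c_0\eta/2 .
\]
This proves the claim.

Choosing $J=\lceil C_1M\rceil$ with $C_1$ large, we obtain $J^{n/2}U^{J-1}1\le\frac12e^{-M}$. The kernel of $U^J$ is at most $(4\pi\tau)^{-n/2}U^{J-1}1(x)$. Both estimates now follow from the kernel inequality
\[
P_\tau^J=U^J+\sum_{i=0}^{J-1}U^iWP_\tau^{J-1-i}\le U^J+\sum_{i=0}^{J-1}P_\tau^iWP_\tau^{J-1-i}.\qedhere
\]
\end{proof}

\subsection{Factorization at one scale}

\begin{proposition}\label{P:one}
For every $t>0$ there is a countable family of pairs $(a_\nu,b_\nu)$, admissible at time $t$, such that:
\begin{itemize}
\item[(a)] $\sum_\nu\one_{\{a_\nu>0\}}+\sum_\nu\one_{\{b_\nu>0\}}\lessapprox1$;
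\item[(b)] if $k_t(x,y)>e^{-M/2}$, then $k_t(x,y)\lessapprox a_\nu(x)b_\nu(y)$ for some $\nu$;
\item[(c)] $c_0a_\nu(x)b_\nu(y)\le k_s(x,y)$ for all $\nu,x,y$ and $t\le s\le t+t/J$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\nu=(i,Z)$, let $a_\nu$ and $b_\nu$ be the two factors in \eqref{splitk}, each replaced by $0$ where it is less than $e^{-M}$. If $a_\nu(x)>0$ or $b_\nu(x)>0$, then $\operatorname{dist}(x,Z)\lesssim\sqrt{Mt}$ by \eqref{tail}. For a given $x$ this allows at most $CJ(MJ)^{n/2}$ indices, which gives (a).

Since $\sum_ZP_s\one_Z\le1$, the truncation changes the double sum in \eqref{splitk} by at most $2Je^{-M}$. For large $M_0$ we therefore have
\[
k_t(x,y)\le\tfrac12e^{-M/2}+(4\pi J)^{n/2}\sum_\nu a_\nu(x)b_\nu(y).
\]
Together with (a), this gives (b).

For (c), write $P_s=P_{i\tau}P_{s'}P_{(J-1-i)\tau}$ with $\tau\le s'\le2\tau$, and use $p_{s'}\ge c_0\tau^{-n/2}$ on $Z\times Z$. Integrating (c) in $s$ shows that each pair is admissible.
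\end{proof}

As a first consequence, there is $N_1=N_1(n)$ such that
\begin{equation}\label{time}
k_t(x,y)\lesssim\frac1t\int_t^{2t}\Phi_{N_1}(k_s(x,y))\,ds .
\end{equation}
To see this, suppose that $k=k_t(x,y)>0$ and take $M=M_0+2\log(1/k)$. By (b) and (c), $k_s(x,y)\ge k/(CM^{C'})$ for $t\le s\le t+t/J$. The function $\Phi_{N_1}$ is comparable to an increasing function, so $\Phi_{N_1}(k_s(x,y))\gtrsim M^{N_1-C'}k$ for these $s$. Thus $N_1=C'+1$ suffices.

\subsection{Factorization across scales}
For a cube $Q$ and $T>0$, set
\[
t_Q=\frac{\ell(Q)^2}{100M},\qquad Y_Q=\{x\in Q:h_{t_Q}(x)\ge e^{-M}\},\qquad H_T=h_T\one_{\{h_T\ge e^{-M}\}}.
\]
Let $\varepsilon=\frac\eta4(100MJ)^{-n/2}$. We say that $Q$ is \emph{$T$-good} if
\[
\int_{3Q}(1-h_T)\le\varepsilon|Q| .
\]
On a good cube the heat kernel factors through survival probabilities. Factorizations of this kind are known for Dirichlet heat kernels under geometric assumptions on the domain \cite{Va,BGR}.

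\begin{proposition}\label{P:many}
Let $T\ge18\ell(Q)^2$.
\begin{itemize}
\item[(a)] If $Q$ is $T$-good, then $(H_T\one_Q,H_T\one_Q)$ is admissible at time $9\ell(Q)^2$. Moreover, $k_{3t_Q}(x,y)\lessapprox H_T(x)H_T(y)$ whenever $x,y\in Q$ and $k_{3t_Q}(x,y)>e^{-M/2}$.
\item[(b)] If $Q$ is not $T$-good, then $h_{2T}\le(1-c\varepsilon)h_{t_Q}$ on $Y_Q$, where $c=c(n)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\ell=\ell(Q)$, $t=t_Q$ and $\tau=t/J$. By \eqref{tail},
\begin{equation}\label{stay}
P_s\one_{\R^n\setminus2Q}(x)\le e^{-2M}\qquad(x\in Q,\ 0\le s\le t).
\end{equation}

Proof of (a). Let $x\in Y_Q$. A set $Z\in\cZ_\tau$ that is not contained in $3Q$ misses $2Q$. Hence \eqref{splith} and \eqref{stay} give
\[
\tfrac14h_t(x)\le\sum_{i=0}^{J-1}\sum_{Z\subset3Q}P_{i\tau}\one_Z(x).
\]
The number of terms is $\lessapprox1$, so $h_t(x)\lessapprox P_{i\tau}\one_Z(x)$ for some $i$ and some $Z\subset3Q$.

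Let $G=\{z\in3Q:h_T(z)\ge1-\eta\}$. Chebyshev's inequality gives $|3Q\setminus G|\le\varepsilon|Q|/\eta=\tau^{n/2}/4$. Thus $|Z\cap G|\ge\tau^{n/2}/4$, and $P_\tau\one_G\ge\frac{c_0}4\one_Z$ by Lemma \ref{L:doeblin}. With $s_x=(i+1)\tau\le t$ we obtain
\begin{equation}\label{reach}
h_t(x)\lessapprox P_{s_x}\one_G(x)\le(1-\eta)^{-1}h_{s_x+T}(x)\le2h_T(x).
\end{equation}

Since $G\subset\Omega_{9\ell^2}\cap3Q$, Lemma \ref{L:doeblin} also gives $p_{s'}\ge c_0(3\ell)^{-n}$ on $G\times G$ for $9\ell^2\le s'\le18\ell^2$. Let $x,y\in Y_Q$ and $11\ell^2\le s\le18\ell^2$. Taking $s'=s-s_x-s_y$, we find
\[
h_t(x)h_t(y)\lessapprox P_{s_x}\one_G(x)P_{s_y}\one_G(y)\lesssim\ell^np_s(x,y).
\]
Integration in $s$ gives $h_t(x)h_t(y)\lessapprox K_{9\ell^2}(x,y)$. As $H_T\one_Q\le h_t\one_{Y_Q}$, the pair is admissible.

Now let $x,y\in Q$ and $k_{3t}(x,y)>e^{-M/2}$. By \eqref{up}, $h_t\ge3^{-n/2}e^{-M/2}$ at both points. For large $M_0$ they therefore lie in $Y_Q$, and \eqref{reach} shows that $h_T\ge e^{-M}$ at both. The last assertion follows from \eqref{up} and \eqref{reach}.

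Proof of (b). For $z\in3Q$,
\[
h_{\ell^2+T}(z)\le g_{\ell^2}*h_T(z)\le1-\int_{3Q}g_{\ell^2}(z-v)(1-h_T(v))\,dv\le1-2c\varepsilon .
\]
For $x\in Y_Q$, \eqref{stay} gives $P_t\one_{3Q}(x)\ge h_t(x)/2$. Since $t+\ell^2\le T$,
\[
h_{2T}(x)\le P_th_{\ell^2+T}(x)\le(1-c\varepsilon)h_t(x).\qedhere
\]
\end{proof}

\section{Fractional Integral and Maximal Operators}\label{s:fio}

The lower bounds in Theorems \ref{T:main} and \ref{T:max} are immediate. If $K_t\ge\lambda$ on $E\times F$, then for $x\in E$
\[
\lambda\,t^{-\gamma n/2}\int_Ff\lesssim\int_t^{2t}s^{\alpha/2}P_sf(x)\,\frac{ds}s .
\]
The right side is controlled by $\cM_\alpha^Lf(x)$ and, when $\alpha>0$, by $L^{-\alpha/2}f(x)$. Multiply by $w(x)$, take the norm in $L^q(E)$, and take the supremum over $\|wf\|_p\le1$.

We turn to the upper bounds. Let $N$ be arbitrary for now, write $\Phi=\Phi_N$, and assume that $A:=[w]_{L,N}^{1/q}<\infty$. In this section, $X\lessapprox Y$ means $X\le CM^{C'}Y$, where $C$ depends on $n,p,q,N$, while \emph{$C'$ depends only on $n,p,q$}. Put
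\[
\beta_0=1+\frac{p'}q,\qquad\beta_1=1+\max\Big\{\frac{p'}q,\frac q{p'}\Big\}.
\]
The bounds to be proved are $\|\cM^L_\alpha\|_w\lesssim A^{\beta_0}$ and $\|L^{-\alpha/2}\|_w\lesssim A^{\beta_1}$.

Let $M$ run through $M_0,2M_0,4M_0,\dots$, and define
\[
k_t^M=k_t\,\one_{\{e^{-M/2}<k_t\le e^{(M_0-M)/4}\}},\qquad
I_Q^Mf(x)=\frac{\one_Q(x)}{|Q|^\gamma}\int_Qk^M_{3t_Q}(x,y)f(y)\,dy .
\]
Both theorems will be deduced from the next lemma.

\begin{lemma}\label{L:main}
For every dyadic grid $\cD$,
\[
\Big\|\sup_{Q\in\cD}I^M_Q\Big\|_w\lessapprox M^{-N}A^{\beta_0},\qquad\text{and, if }\alpha>0,\qquad\Big\|\sum_{Q\in\cD}I^M_Q\Big\|_w\lessapprox M^{-N}A^{\beta_1}.
\]
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems \ref{T:main} and \ref{T:max}]
For $1\le r<2$ and $\omega\in\{0,\frac13,\frac23\}^n$, consider the grid
\[
\cD^{r,\omega}=\big\{r2^j([0,1)^n+m+(-1)^j\omega):\ j\in\mathbb Z,\ m\in\mathbb Z^n\big\}.
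\]
Given $M$ and $t$, define $\ell=r2^j$ by $t=3\ell^2/(100M)$. If $k_t^M(x,y)\ne0$, then $|x-y|<\ell/3$ by \eqref{up}. Hence $x$ and $y$ lie in a common cube of side $\ell$ from some $\cD^{r,\omega}$, and
\[
t^{-\gamma n/2}\int k_t^M(x,y)f(y)\,dy\lessapprox\sum_\omega\sum_{\substack{Q\in\cD^{r,\omega}\\ \ell(Q)=\ell}}I_Q^Mf(x).
\]
At most one term of the inner sum is non-zero. We have $k_t\le\sum_Mk_t^M$ and $dt/t=2\,dr/r$, so
\[
L^{-\alpha/2}f\lesssim\sum_MM^{C'}\sum_\omega\int_1^2\sum_{Q\in\cD^{r,\omega}}I_Q^Mf\,dr .
\]
For the maximal function we use \eqref{time} and $\Phi_{N_1}(k_s)\lesssim\sum_MM^{N_1}k_s^M$. As $s$ runs over $[t,2t]$, each value of $r$ occurs at most once. Therefore
\[
\cM_\alpha^Lf\lesssim\sum_MM^{C'}\sum_\omega\int_1^2\sup_{Q\in\cD^{r,\omega}}I_Q^Mf\,dr .
\]
In both displays $C'$ is independent of $N$. Apply Minkowski's inequality and Lemma \ref{L:main}. The series in $M$ converge once $N$ exceeds a number depending only on $n,p,q$.
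\end{proof}

It remains to prove Lemma \ref{L:main}.

\subsection{Estimates at a single scale}

\begin{lemma}\label{L:single}
The following hold.
\begin{itemize}
\item[(a)] $A\gtrsim1$.
\item[(b)] If $(a,b)$ is admissible at time $t$, then
\[
\|\Phi(a)w\|_q\|bw^{-1}\|_{p'}+\|aw\|_q\|\Phi(b)w^{-1}\|_{p'}\lessapprox A\,t^{\gamma n/2}.
\]
\item[(c)] If numbers $a,b\in[0,1]$ satisfy $k_t^M(x,y)\lessapprox ab$, then
\[
k_t^M(x,y)\lessapprox M^{-N}\big(\Phi(a)b+a\Phi(b)\big).
\]
\item[(d)] $\|I_Q^M\|_w\lessapprox M^{-N}A$ for every cube $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{FK}, $h_t\to1$ in $L^1_{\rm loc}$ as $t\to0$. So there is a set $Z\in\cZ_\tau$ when $\tau$ is small. Lemma \ref{L:doeblin} gives $K_\tau\ge c_0$ on $Z\times Z$, and H\"older's inequality gives $\|w\one_Z\|_q\|w^{-1}\one_Z\|_{p'}\ge|Z|^\gamma\gtrsim\tau^{\gamma n/2}$.

(b) For integers $0\le i,j\le M$ let $E_i=\{e^{-i-1}<a\le e^{-i}\}$ and $F_j=\{e^{-j-1}<b\le e^{-j}\}$. On $E_i\times F_j$ we have $K_t\ge\lambda:=e^{-i-j}/(CM^{C'})$. Since $\Phi(\lambda)\ge\lambda(1+i+j)^N$, definition \eqref{char} yields
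\[
(1+i+j)^Ne^{-i-j}\|w\one_{E_i}\|_q\|w^{-1}\one_{F_j}\|_{p'}\lessapprox A\,t^{\gamma n/2}.
\]
Now $\Phi(a)\le e^{-i}(2+i)^N$ on $E_i$, and similarly for $b$. Sum over the at most $(M+1)^2$ pairs $(i,j)$.

(c) If $\min\{a,b\}\le e^{-M/16}$, then $\Phi(a)b+a\Phi(b)\ge(M/16)^Nab$. Otherwise $ab\ge e^{-M/8}$, and
\[
k_t^M(x,y)\lesssim e^{-M/4}\le e^{-M/8}ab\lesssim M^{-N}\Phi(a)b .
\]

(d) Let $t=3t_Q\le\ell(Q)^2$. By Proposition \ref{P:one} and (c),
\[
k_t^M(x,y)\lessapprox M^{-N}\sum_\nu\big(\Phi(a_\nu(x))b_\nu(y)+a_\nu(x)\Phi(b_\nu(y))\big).
\]
By (b), each summand is the kernel of an operator of norm $\lessapprox A|Q|^\gamma$. Conclude by Proposition \ref{P:one}(a) and \eqref{overlap}.
\end{proof}

\subsection{A dyadic estimate}
We need a version of Theorem A for two weights that are dual to each other only on most of each cube. The use of reverse doubling when $p<q$ goes back to Sawyer and Wheeden \cite{SW}.

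\begin{lemma}\label{L:dyadic}
Let $\cT$ be a family of cubes from one dyadic grid, and let $u,\sigma\ge0$. Assume that every $Q\in\cT$ satisfies
\[
u(Q)^{1/q}\sigma(Q)^{1/p'}\le B|Q|^\gamma,\qquad\big|\{x\in Q:u^{1/q}\sigma^{1/p'}<\tfrac14\}\big|\le\tfrac14|Q| .
\]
Put $T_Q\phi=|Q|^{-\gamma}\one_Q\int_Q\phi\sigma$. As an operator from $L^p(\sigma)$ to $L^q(u)$, $\sup_{Q\in\cT}T_Q$ has norm $\lesssim B^{\beta_0}$. If $\alpha>0$, then $\sum_{Q\in\cT}T_Q$ has norm $\lesssim B^{\beta_1}$.
\end{lemma}

\begin{proof}
We may assume that $\cT$ is finite and that $u,\sigma$ vanish outside its union. Let $Q\in\cT$ and $E\subset Q$ with $|E|\ge|Q|/2$. By the second hypothesis and H\"older's inequality,
\[
|Q|^\gamma\lesssim\Big(\int_E(u^{1/q}\sigma^{1/p'})^{1/\gamma}\Big)^\gamma\le u(E)^{1/q}\sigma(E)^{1/p'} .
\]
Thus $u(Q)$ and $\sigma(Q)$ are positive and finite, $B\gtrsim1$, and
\begin{equation}\label{Ainf}
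\sigma(Q)\lesssim B^{p'}\sigma(E),\qquad u(Q)\lesssim B^qu(E).
\end{equation}

Let $\phi\ge0$ have norm $1$ in $L^p(\sigma)$. Select a family $\mathcal S\subset\cT$ as follows. Begin with the maximal cubes of $\cT$. Whenever $Q$ has been selected, select the maximal $Q'\in\cT$ inside $Q$ with $\avg{\phi\sigma}_{Q'}>2\avg{\phi\sigma}_Q$, and let $E_Q$ be what remains of $Q$ after removing them. The sets $E_Q$ are disjoint, $|E_Q|\ge|Q|/2$, and $\sup_\cT T_Q\phi\le2\sup_{\mathcal S}T_Q\phi$.

Write $\phi_Q=\sigma(Q)^{-1}\int_Q\phi\sigma$, so that $\sigma(Q)\phi_Q^p\le1$. By \eqref{Ainf},
\[
\big\|\sup_{\mathcal S}T_Q\phi\big\|_{L^q(u)}^q\le B^q\sum_{\mathcal S}\big(\sigma(Q)\phi_Q^p\big)^{q/p}\lesssim B^{q+p'}\sum_{\mathcal S}\sigma(E_Q)\phi_Q^p\lesssim B^{q+p'}.
\]
The last step is Doob's maximal inequality in $L^p(\sigma)$. This proves the first bound.

For the second we apply Theorem C. Let $Q_0\subsetneq Q_1\subsetneq\cdots$ be the cubes of $\cT$ containing a given dyadic cube $R$. Using \eqref{Ainf} with $E=Q_{i+1}\setminus Q_i$ gives $\sigma(Q_i)\le(1-cB^{-p'})\sigma(Q_{i+1})$. Since $|Q_i|^{-\gamma}$ decreases geometrically,
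\begin{align*}
\sigma(R)^{q/p'}\Big\|\sum_i|Q_i|^{-\gamma}\one_{Q_i}\Big\|^q_{L^q(u)}
&\lesssim\sigma(Q_0)^{q/p'}\sum_i|Q_i|^{-\gamma q}u(Q_i)\\
&\le B^q\sum_i\Big(\frac{\sigma(Q_0)}{\sigma(Q_i)}\Big)^{q/p'}\lesssim B^{q+p'}.
\end{align*}
So the first testing constant is $\lesssim B^{1+p'/q}$. By symmetry, the second is $\lesssim B^{1+q/p'}$.
\end{proof}

\subsection{A stopping time argument}

\begin{proof}[Proof of Lemma \ref{L:main}]
By monotone convergence, we may discard all cubes above a fixed generation of $\cD$. Declare the cubes of that generation to be stopping cubes. For a stopping cube $R$ put $T(R)=18\ell(R)^2$. Its children, which are again stopping cubes, are the maximal dyadic $Q\subsetneq R$ that are not $T(R)$-good. Let $\cT_R$ consist of the dyadic $Q\subsetneq R$ that are not contained in a child of $R$. These cubes are $T(R)$-good. Each cube under consideration is either a stopping cube or lies in exactly one $\cT_R$.

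\smallskip
\emph{Step 1. The sets $Y_R$, for stopping cubes $R$, have overlap $\lessapprox1$.}
Fix $x$ in one of these sets, and let $R_0$ be the largest stopping cube with $x\in Y_{R_0}$. Let $R_0\supsetneq R_1\supsetneq\dots\supsetneq R_k$ be successive stopping cubes containing $x$. Since $h_t$ is non-increasing, $x\in Y_{R_i}$ for every $i$.

Choose an integer $m\simeq\log M$ with $4^m\ge3600M$, so that $t_{R_i}\ge2T(R_{i+m})$. Proposition \ref{P:many}(b), applied to $R_{i+m+1}$, gives
\[
h_{t_{R_i}}(x)\le h_{2T(R_{i+m})}(x)\le(1-c\varepsilon)\,h_{t_{R_{i+m+1}}}(x).
\]
Hence $e^{-M}\le(1-c\varepsilon)^{\lfloor k/(m+1)\rfloor}$, and $k\lesssim mM/\varepsilon\lessapprox1$.

\smallskip
\emph{Step 2. The estimate for one family $\cT_R$.}
Write $H=H_{T(R)}$. For $Q\in\cT_R$, Proposition \ref{P:many}(a) and Lemma \ref{L:single}(c) give
\begin{equation}\label{tree}
I_Q^Mf\lessapprox M^{-N}\sum_{(H',H'')}H'\,\frac{\one_Q}{|Q|^\gamma}\int_QH''f,
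\end{equation}
where $(H',H'')$ takes the two values $(\Phi(H),H)$ and $(H,\Phi(H))$. Fix one of them and set
\[
u=(H'w)^q,\qquad\sigma=(H''/w)^{p'},\qquad\phi=\one_{\{H>0\}}H''f/\sigma .
\]
Then $\phi\sigma=H''f$ and $\|\phi\|_{L^p(\sigma)}\le\|wf\|_p$. None of these functions depends on $Q$.

We check the hypotheses of Lemma \ref{L:dyadic}. The first holds with $B\lessapprox A$, by Proposition \ref{P:many}(a) and Lemma \ref{L:single}(b). For the second, note that $u^{1/q}\sigma^{1/p'}\ge H^2\ge\frac14$ where $h_{T(R)}\ge\frac12$. Because $Q$ is good, the rest of $Q$ has measure at most $2\varepsilon|Q|\le|Q|/4$. Therefore
\[
\Big\|\sup_{Q\in\cT_R}I_Q^M\Big\|_w\lessapprox M^{-N}A^{\beta_0},\qquad\Big\|\sum_{Q\in\cT_R}I_Q^M\Big\|_w\lessapprox M^{-N}A^{\beta_1}\quad(\alpha>0).
\]

\smallskip
\emph{Step 3. Summation over the stopping cubes.}
By Lemma \ref{L:single}(a) and (d), these bounds persist when $R$ is added to $\cT_R$. For $Q\in\cT_R\cup\{R\}$, the kernel of $I_Q^M$ vanishes outside $Y_R\times Y_R$. For $Q=R$ this follows from \eqref{up}. For $Q\in\cT_R$ it follows from Proposition \ref{P:many}(a), since $R\cap\{H>0\}\subset Y_R$. Step 1 and \eqref{overlap} now finish the proof.
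\end{proof}

\section{Connections to Other Classes of Weights, and Sharpness}\label{s:wts}

Suppose that $K_t\ge\lambda$ on $E\times F$, and write $\Lambda=\log(e/\lambda)$. By \eqref{up}, $K_t(x,y)\le e^{-|x-y|^2/8t}$. So for any $x_0\in E$,
\begin{equation}\label{ball}
E\cup F\subset B(x_0,r_0),\qquad r_0=6\sqrt{t\Lambda}.
\end{equation}
It follows that $\cA_w(t,\lambda)\lesssim\Lambda^C[w]_{A_{p,q}}$, and hence
\begin{equation}\label{classical}
[w]_{L,N}\lesssim[w]_{A_{p,q}}.
\end{equation}
When $V=0$, the choice $E=F=Q$ and $t=\ell(Q)^2$ gives the reverse inequality.

When $V=1$ we have $k_t(x,y)=e^{-t-|x-y|^2/4t}\le e^{-|x-y|}$. The weight $w=e^{s\varphi}$ then satisfies $w(x)/w(y)\le\lambda^{-s}$ on $E\times F$. Thus $\cA_w(t,\lambda)\lesssim\Lambda^C\lambda^{-sq}$, which gives the finiteness claimed in Example \ref{Ex}. The other claim there holds because $\rho$ is constant.

\subsection{Proofs of the corollaries}

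\begin{proof}[Proof of Corollary \ref{C:power}]
Let $0<s<1$. By H\"older's inequality and \eqref{ball},
\[
\cA_{w^s}(t,\lambda)\lesssim\Lambda^C\cA_w(t,\lambda)^s\le\Lambda^C\lambda^{-sq}[w]_{L,0}^s .
\]
Therefore $[w^s]_{L,N}\lesssim[w]^s_{L,0}$ for every $N$. Now apply Theorems \ref{T:main} and \ref{T:max}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:RH}]
We use the following estimates, from \cite{DZ} and \cite{Sh2} respectively. For every $m>0$ and some $\epsilon_0>0$,
\begin{equation}\label{known}
k_t(x,y)\le C_m\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-m},\qquad\int_0^\infty p_s(x,y)\,ds\lesssim\frac{e^{-\epsilon_0d(x,y)}}{|x-y|^{n-2}} .
\end{equation}
We also use two facts from \cite[Section 2]{Ba}. If $|x-y|\le2\rho(x)$, then $d(x,y)\simeq|x-y|/\rho(x)$. If $|x-y|\ge\rho(x)$, then $|x-y|/\rho(x)\lesssim d(x,y)^{k_0+1}$, for a fixed $k_0>0$. Together they imply
\begin{equation}\label{vol}
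|B_d(x,r)|\lesssim\big(r(1+r)^{k_0}\rho(x)\big)^n .
\end{equation}

Let $E,F,x_0,r_0$ be as in \eqref{ball}. The first part of \eqref{known} gives $1+r_0/\rho(x_0)\lesssim\Lambda^{1/2}\lambda^{-1/m}$. Using the cube with center $x_0$ and side $2r_0$, and taking $m$ large, we obtain
\[
\cA_w(t,\lambda)\lesssim\Lambda^C\lambda^{-q/2}[w]_{A^{\alpha,\theta}_{p,q}}.
\]
This proves the first inequality.

For $|x-y|\ge\rho(x)$, the second part of \eqref{known} gives
\[
K_t(x,y)\lesssim(\sqrt t/\rho(x))^{n-2}e^{-\epsilon_0d(x,y)}.
\]
Taking the geometric mean with the first part, for $m=n-2$, yields $K_t(x,y)\lesssim e^{-\epsilon_0d(x,y)/2}$. This also holds for $|x-y|<\rho(x)$, where $d(x,y)\lesssim1$. Hence $E\cup F\subset B_d(x_0,C\Lambda)$.

If $r_0>\rho(x_0)$, let $B$ be this ball. Otherwise let $B=B_d(x_0,Cr_0/\rho(x_0))$. In both cases $B$ contains $E\cup F$ and has radius at most $C_2\Lambda$, where $C_2=C_2(n,V)$. By \eqref{vol}, $|B|\lesssim\Lambda^Ct^{n/2}$. Therefore
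\[
\cA_w(t,\lambda)\lesssim\Lambda^Ce^{cqC_2\Lambda}[w]_{S_c},
\]
and any $c<1/C_2$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}}

\begin{proof}[Proof of (i)]
After a translation, $0$ is a Lebesgue point of $V$. Then $V_r=r^2V(r\,\cdot)\to0$ in $L^1_{\rm loc}$ as $r\to0$. By \eqref{semi} and \eqref{FK}, the heat kernels of $L_r=-\Delta+V_r$ converge to $g_t(x-y)$ in $L^1_{\rm loc}$ in the variables $(t,x,y)$. Along a subsequence they converge almost everywhere.

For a power weight $w$, scaling shows that $\|L_r^{-\alpha/2}\|_w$ and $\|\cM_\alpha^{L_r}\|_w$ do not depend on $r$. Fatou's lemma gives
\[
\|I_\alpha\|_w\le\|L^{-\alpha/2}\|_w,\qquad\|M_\alpha\|_w\lesssim\|\cM^{-\Delta}_\alpha\|_w\le\|\cM_\alpha^L\|_w .
\]
By Theorem A and \eqref{classical}, both upper bounds are attained, up to constants, along families of power weights with $[w]_{L,N}\to\infty$.
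\end{proof}

\begin{proof}[Proof of (ii)]
Write $x=(x_1,x')$, and let $\delta=\alpha/n$ and $\mu=\frac\delta2+\frac1{2p'}$. When $n=1$, all factors involving $x'$ are omitted. Define $w_i(x)=e^{x_1}v_i(x_1)$, where
\[
v_1(s)=(1+|s|)^\mu,\qquad v_2(s)=(1+\max\{s,0\})^\mu .
\]
Both satisfy $v_i(s)\le(1+|s-s'|)^\mu v_i(s')$.

\smallskip
\emph{Step 1. The functions $\cA_{w_i}$ are comparable.}
For $V=1$, $K_t(x,y)$ is a continuous decreasing function of $|x-y|$. So the constraint on $E,F$, when it can be met, says that $|x-y|\le D$ on $E\times F$, where $D=D(t,\lambda)$. It suffices to show that, under this constraint and for $i=1,2$,
\[
\sup_{E,F}\|w_i\one_E\|_q\|w_i^{-1}\one_F\|_{p'}\simeq
\begin{cases}D^{\gamma n},&D\le1,\\ e^DD^{\mu+\gamma(n-1)/2},&D\ge1.\end{cases}
\]
The case $D\le1$ is clear, since $w_i$ is essentially constant on each ball of radius $2$.

Let $D\ge1$. For the lower bound, take $E=[D-\frac12,D-\frac14]\times B'$ and $F=[0,\frac14]\times B'$, where $B'\subset\R^{n-1}$ is a ball of radius $\sqrt D/4$.

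For the upper bound we may take $E,F$ compact. Put $\xi=\max_Ex_1$, $\xi'=\min_Fy_1$ and $\zeta=D-(\xi-\xi')\ge0$. The slice of $E$ at $x_1=\xi-s$ lies in a ball whose squared radius is
\[
D^2-(D-\zeta-s)^2\le2D(\zeta+s).
\]
The same holds for the slice of $F$ at $y_1=\xi'+s$. Integrating over $s\ge0$,
\[
\|w_i\one_E\|_q\|w_i^{-1}\one_F\|_{p'}\lesssim e^{D-\zeta}\,\frac{v_i(\xi)}{v_i(\xi')}\,\big(D(1+\zeta)\big)^{\gamma(n-1)/2}.
\]
Since $|\xi-\xi'|\le D$, this gives the upper bound.

\smallskip
\emph{Step 2. The operator is unbounded for $w_2$.}
We have $e^{x_1}p_t(x,y)e^{-y_1}=g_t(x-y-2te_1)$. Thus $\Gamma(\alpha/2)\|L^{-\alpha/2}\|_{w_i}$ is the unweighted $L^p\to L^q$ norm of the operator $G_i$ with kernel
\[
\frac{v_i(x_1)}{v_i(y_1)}\int_0^\infty t^{\alpha/2-1}g_t(x-y-2te_1)\,dt .
\]
Let $R\ge1$, let $B'$ now have radius $\sqrt R$, and let $f$ be the indicator of $[-R,0]\times B'$. If $x\in[2R,3R]\times B'$ and $x_1\le2t\le x_1+R$, then $g_t*f(x-2te_1)\gtrsim1$. Hence $G_2f(x)\gtrsim R^{\mu+\alpha/2}$ for these $x$, and
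\[
\|G_2f\|_q/\|f\|_p\gtrsim R^{\mu+\alpha/2-\delta(n+1)/2}=R^{1/(2p')}\longrightarrow\infty .
\]

\smallskip
\emph{Step 3. The operator is bounded for $w_1$.}
For $t\le1$ we have $(1+|z|)^\mu g_t(z-2te_1)\lesssim g_{2t}(z)$. This part of $G_1$ is therefore dominated by $I_\alpha$.

Next let $R=2^j\ge1$. We use the inequality
\[
1+|x_1|\le(R+|y_1|)(1+|x_1-y_1|/R)
\]
and, for $z\in\R$, the bound
\[
\int_R^{2R}t^{-1/2}e^{-(z-2t)^2/4t}\,dt\lesssim e^{-|z|/R}.
\]
The latter follows from $|z|/R\le4+|z-2t|/\sqrt R$. The part of $G_1$ with $R\le t\le2R$ thus has kernel at most a constant times
\[
R^{\alpha/2}\,g'_{2R}(x'-y')\cdot\frac{e^{-|x_1-y_1|/2R}}R\Big(1+\frac{R^\mu\one_{\{|y_1|\le R\}}}{(1+|y_1|)^\mu}\Big),
\]
where $g'$ is the Gaussian kernel on $\R^{n-1}$.

Convolution with $g'_{2R}$ has $L^p\to L^q$ norm $\lesssim R^{-(n-1)\delta/2}$. On the line, convolution with $R^{-1}e^{-|z|/2R}$ has norm $\lesssim R^{-\delta}$ from $L^p$ to $L^q$, and $\lesssim R^{-1/q'}$ from $L^1$ to $L^q$. Choose $\mu'$ with $\frac1{2p'}<\mu'<\min\{\mu,\frac1{p'}\}$. The second term in parentheses has $L^{p'}$ norm $\lesssim R^{\mu+1/p'-\mu'}$. So the one-dimensional factor has $L^p\to L^q$ norm $\lesssim R^{\mu-\mu'-\delta}$.

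As $p\le q$, Minkowski's inequality bounds the norm of a tensor product by the product of the norms. This part of $G_1$ therefore has norm
\[
\lesssim R^{\alpha/2-(n-1)\delta/2+\mu-\mu'-\delta}=R^{1/(2p')-\mu'},
\]
which is summable over $j\ge0$.
\end{proof}

\section{Conclusion}\label{s:con}

The proofs of Theorems \ref{T:main} and \ref{T:max} use only \eqref{semi} and, in Lemma \ref{L:single}(a), the fact that some $\cZ_\tau$ is non-empty. Both theorems therefore hold, with the same constants, for the Dirichlet Laplacian on any non-empty open subset of $\R^n$, its heat kernel being extended by zero.

Two questions remain. First, we have not determined the best value of $N$. Theorem \ref{T:sharp}(ii) shows that $N=0$ is not allowed in the upper bound of Theorem \ref{T:main}, since $[w_2]_{L,0}\simeq[w_1]_{L,0}<\infty$. Second, that theorem excludes only criteria based on the size of $\cA_w$. It leaves open whether a finer testing condition decides boundedness for the weights with $[w]_{L,0}<\infty=[w]_{L,N}$.

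\end{document}
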